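# SPIKE SOLUTIONS OF QUASILINEAR ELLIPTIC EQUATIONS VIA MONOTONE MOUNTAIN–PASS PATHS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give a short proof of Squassina's theorem on single–peaked solutions of singularly perturbed quasilinear elliptic equations, under its original assumptions. An elementary exchange argument makes Mountain–Pass paths pointwise nondecreasing, and such paths can be cut down to a single bounded spike at no cost in energy. Concentration is thus established before any solution is found. The proof needs no limiting equation, no Pucci–Serrin identity and no nonsmooth critical point theory. It also gives exponential decay.

## 1. Introduction and the main result

Let $N\geqslant3$ and let $\Omega\subset\mathbb R^N$ be a smooth domain, bounded or not. We study the problem

$$
(P_\varepsilon)\quad\begin{cases}-\varepsilon^2\operatorname{div}(A(x,u)Du)+\dfrac{\varepsilon^2}{2}A_s(x,u)Du\cdot Du+V(x)u=f(u)&\text{in }\Omega\\ u>0&\text{in }\Omega\\ u=0&\text{on }\partial\Omega,\end{cases}
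$$

where $A=(a_{ij})$ is a symmetric matrix and $A_s=(D_sa_{ij})$.

For $A=I$, the study of concentrating solutions goes back to Floer and Weinstein [FW] and Rabinowitz [R]. Del Pino and Felmer [DF] treated arbitrary local minima of $V$ by penalization, and the monotonicity of $f(s)/s$ was removed in [JT2, BJ]. The quasilinear problem was solved by Squassina [Sq], whose method was extended to several peaks and degenerate operators in [GS]. We know of no other proof of his theorem.

The proof in [Sq] first finds a critical point of a penalized functional by nonsmooth critical point theory, and then locates it by blow–up. This takes a local compactness theorem from earlier work, two applications of the Pucci–Serrin identity to limiting equations, an estimate of the energy lost at infinity, and a further blow–up to exclude a second peak. We avoid all of these steps by localizing the *paths* rather than the solution.

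The assumptions are those of [Sq]. Write $\mathbb R^+=[0,\infty)$. Let $f\in C^1(\mathbb R^+)$ and $F(s)=\int_0^sf$, and suppose that for some $1<p<\frac{N+2}{N-2}$ and $2<\vartheta\leqslant p+1$,

$$\lim_{s\to+\infty}\frac{f(s)}{s^p}=0,\qquad\lim_{s\to0^+}\frac{f(s)}s=0,\tag{1}$$

$$0<\vartheta F(s)\leqslant f(s)s\quad\text{for }s>0.\tag{2}$$

The potential $V:\mathbb R^N\to\mathbb R$ is locally Hölder continuous, with

$$V\geqslant\alpha>0.\tag{3}$$

The matrix $A(x,s)$ is continuous in $x\in\Omega$ and $C^1$ in $s\in\mathbb R^+$, and both $A$ and $A_s$ are bounded. For some $\nu,R>0$ and $0<\gamma<\vartheta-2$ we have, in the sense of quadratic forms,

$$A\geqslant\nu I,\qquad sA_s\leqslant\gamma A,\qquad A_s\geqslant0\ \text{ when }s\geqslant R.\tag{4}$$

Finally, a compact set $\Lambda\subset\Omega$ and a point $x_0\in\Lambda$ satisfy

$$V(x_0)=\min_\Lambda V<\min_{\partial\Lambda}V,\qquad A(x_0,s)\leqslant A(x,s)\quad\text{for }x\in\Lambda,\ s\geqslant0.\tag{5}$$

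Put $V_0=V(x_0)$ and

$$\sigma:=\sup\{s>0: f(t)\leqslant V_0t\text{ on }[0,s]\},\qquad\mathscr M:=\{x\in\Lambda:V(x)=V_0\}.$$

The space $H_V(\Omega)$ consists of the $u\in H^1_0(\Omega)$ for which $\|u\|_{H_V(\Omega)}^2=\int_\Omega|Du|^2+Vu^2$ is finite.

**Theorem 1.1.** *Under assumptions (1)–(5) there are $\varepsilon_0,\sigma'>0$ and, for $0<\varepsilon<\varepsilon_0$, functions $u_\varepsilon\in H_V(\Omega)\cap C(\overline\Omega)$ and points $x_\varepsilon\in\Lambda$ such that:*

(a) *$u_\varepsilon$ solves $(P_\varepsilon)$ weakly;*

(b) *$\sigma<u_\varepsilon(x_\varepsilon)=\sup_\Omega u_\varepsilon<\sigma'$, and $d(x_\varepsilon,\mathscr M)\to0$ as $\varepsilon\to0$;*

(c) *$\|u_\varepsilon\|_{L^\infty(\Omega\setminus B_\varrho(x_\varepsilon))}\to0$ as $\varepsilon\to0$, for each $\varrho>0$;*

(d) *$u_\varepsilon\to0$ in $H_V(\Omega)$ and in $L^q(\Omega)$, $2\leqslant q<\infty$, as $\varepsilon\to0$.*

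*Moreover, there are $C,\beta>0$ independent of $\varepsilon$ with*

$$u_\varepsilon(x)\leqslant Ce^{-\beta|x-x_\varepsilon|/\varepsilon}\quad\text{in }\Omega.\tag{6}$$

Assertions (a)–(d) are [Sq, Theorem 1.1]. Estimate (6) is the one asked for in [Sq, Problem 5.5].

The proof rests on the identity

$$J(u\vee v)+J(u\wedge v)=J(u)+J(v),\tag{7}$$

where $\vee$ and $\wedge$ denote pointwise maximum and minimum. It holds for every first order integral functional of a scalar function. We use it to turn an almost optimal path into one that is uniformly bounded, and small outside a single ball of radius $O(\varepsilon)$. An energy comparison places this ball near $\mathscr M$. The energy is of class $C^1$ on $H_V\cap L^\infty$, so the classical minimax principle gives a Palais–Smale sequence uniformly close to such paths. Its limit inherits their shape.

**Remark 1.2.** Several ideas are borrowed.

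- The exchange argument in Lemma 3.1 adapts Bienstock and Seymour's proof of monotonicity in graph searching [BS].
- Chambers and Liokumovich [CL] used nested sweepouts, cut along almost minimizers, to keep min–max hypersurfaces from escaping to infinity. This is the closest precedent we know for Section 3.
- The penalization is a variant of [DF], and the use of bounded directions follows [AB].
- The description of the limiting energy level by dilations comes from [BL, JT].
- The test functions in Lemma 2.2, Lemma 2.3 and the proof of (6) are of the kind used in [Sq], [BMP] and [Ag], respectively.

The paper is arranged as follows:

– Section 2 introduces the penalized functional and its basic properties.

– Section 3 localizes the paths.

– Section 4 proves Theorem 1.1.

– Section 5 raises two questions.

– Section 6 states the textbook results that we use.

## 2. The penalization scheme

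We may assume $x_0=0$ and $\nu\leqslant1$. The letter $C$ denotes constants independent of $\varepsilon$ and of the functions and paths considered.

By (5), $\mathscr M$ is a compact subset of the interior of $\Lambda$. Fix an open set $U\supset\mathscr M$ and $\eta\in C_c^\infty(\operatorname{int}\Lambda)$ with $0\leqslant\eta\leqslant1$ and $\eta=1$ near $\overline U$. Fix $M>0$ with

$$-2MA\leqslant A_s\leqslant2MA\quad\text{on }\Omega\times\mathbb R^+.\tag{8}$$

Choose $\mu\in(2+\gamma,\vartheta)$ and put $k=\vartheta/(\vartheta-\mu)>1$. By (1) there is $0<\ell\leqslant1/M$ such that $f(s)\leqslant\alpha s/(2k)$ on $[0,k\ell]$. For $s\geqslant0$ define

$$g(x,s):=\begin{cases}f(s)&\text{if }x\in U\\ \min\{f(s),\alpha\ell/2\}&\text{if }x\notin U,\end{cases}\qquad G(x,s):=\int_0^sg(x,t)\,dt.$$

Then $0\leqslant g\leqslant f\leqslant\alpha s/2+Cs^p$, with $g=f$ for $s\leqslant\ell$. Moreover,

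$$g(x,s)\leqslant\alpha s/2\quad\text{if }s\leqslant\ell\text{ or }x\notin U,\tag{9}$$

$$g(x,s)\leqslant\alpha\ell/2\quad\text{if }s\leqslant k\ell\text{ or }x\notin U.\tag{10}$$

For $s<0$ set $g=G=0$ and $A(x,s)=A(x,0)+\frac{\sin(4Ms)}{4M}A_s(x,0)$. The extended $A$ is $C^1$ in $s$ and satisfies $A\geqslant\frac\nu2I$. Both $A$ and $A_s$ are bounded Carathéodory functions.

We work in the variable $y=x/\varepsilon$, with $\Omega_\varepsilon=\Omega/\varepsilon$ and $U_\varepsilon=U/\varepsilon$. From now on $A(u)$, $V$, $g(u)$, $\eta$, and so on, stand for $A(\varepsilon y,u(y))$, $V(\varepsilon y)$, $g(\varepsilon y,u(y))$, $\eta(\varepsilon y)$. Let

$$H:=\Big\{u\in H^1_0(\Omega_\varepsilon):\|u\|^2:=\int|Du|^2+Vu^2<\infty\Big\},\qquad X:=H\cap L^\infty,$$

with $\|u\|_X=\|u\|+\|u\|_\infty$. Elements of $H$ are extended by zero to $\mathbb R^N$. The operations $\vee$, $\wedge$ and $u\mapsto(u-\ell)^+$ are continuous on the Banach space $X$. On $X$ we consider

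$$J(u):=\int\tfrac12A(u)Du\cdot Du+\tfrac12Vu^2-G(u).$$

By dominated convergence $J\in C^1(X)$, and

$$J'(u)\varphi=\int A(u)Du\cdot D\varphi+\tfrac12\varphi A_s(u)Du\cdot Du+(Vu-g(u))\varphi .$$

Let $\mathscr P_\varepsilon$ be the set of continuous paths $(u_t)_{t\in[0,1]}$ in $X$ with $u_0=0$ and $J(u_1)<-1$, and put

$$c_\varepsilon:=\inf_{\mathscr P_\varepsilon}\max_tJ(u_t).$$

Since $J(u)\geqslant\frac\nu4\|u\|^2-C\|u\|^{p+1}$, we have $c_\varepsilon>0$.

For $0\leqslant u\in H^1(\mathbb R^N)$ set

$$T(u):=\frac12\int A(0,u)Du\cdot Du,\qquad W(u):=\int F(u)-\frac{V_0}2u^2,\qquad S:=\inf_{W(u)>0}\frac{T(u)}{W(u)^{1-2/N}}.$$

Here $S<\infty$ because $F(s)/s^2\to\infty$ by (2). Also $S>0$, by Sobolev's inequality and the bound $F(s)-V_0s^2/2\leqslant Cs^{2N/(N-2)}$. The function $h(\lambda)=S\lambda^{1-2/N}-\lambda$ attains its maximum $\bar c>0$ at some $\bar\lambda>0$, and $h\geqslant0$ on $[0,\bar\lambda]$. By the definition of $S$,

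$$T(u)-W(u)\geqslant h(W(u))\quad\text{whenever }W(u)\geqslant0.\tag{11}$$

**Lemma 2.1.** *We have $\limsup_{\varepsilon\to0}c_\varepsilon\leqslant\bar c$.*

*Proof.* Let $S'>S$. By density and dilation there is $0\leqslant\phi\in C_c^\infty(\mathbb R^N)$ with $W(\phi)=1$ and $T(\phi)<S'$. The functions $\phi_\lambda=\phi(\lambda^{-1/N}\,\cdot)$ satisfy $(T-W)(\phi_\lambda)\leqslant S'\lambda^{1-2/N}-\lambda$, and they tend to $0$ in $H^1$ as $\lambda\to0$.

Join $0$ by a segment to $\phi_\lambda$ with $\lambda$ small, and then increase $\lambda$ until $T-W<-2$. This path is continuous in $C^1$ and supported in a fixed compact set, which lies in $U_\varepsilon$ for small $\varepsilon$. The matrix $A$ is jointly continuous on $\Omega\times\mathbb R^+$, since $A_s$ is bounded. Hence $J\to T-W$ uniformly along the path, and $\limsup c_\varepsilon\leqslant\max_\lambda(S'\lambda^{1-2/N}-\lambda)$. Now let $S'\to S$. $\square$

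The next lemma controls subsolutions pointwise.

**Lemma 2.2.** *Let $0\leqslant v\in X$ with $\|v\|\leqslant L$, and suppose that $J'(v)\varphi\leqslant0$ for all $\varphi\in X$ with $0\leqslant\varphi\leqslant v$. Put $\omega=e^{M(v\wedge R)}$. Then*

$$\int\omega A(v)Dv\cdot D\varphi\leqslant\int\omega\,(g(v)-Vv)\varphi\tag{12}$$

*for every nonnegative $\varphi\in X$ bounded by a multiple of $v$. Moreover, with $C_L$ independent of $\varepsilon$ and $v$,*

$$v(y)\leqslant C_L\|v\|_{L^2(B_1(y))}\quad\text{for a.e. }y\in\mathbb R^N.\tag{13}$$

*Proof.* We have $J'(v)(\omega\varphi)\leqslant0$. The terms quadratic in $Dv$ add up to

$$\omega\varphi\,\big(M\chi_{\{v<R\}}A(v)+\tfrac12A_s(v)\big)Dv\cdot Dv,$$

which is nonnegative by (4) and (8). Dropping them gives (12).

Take $\varphi=\phi\min\{nv,1\}$ in (12), where $0\leqslant\phi\in C_c^\infty(\mathbb R^N)$. Drop the nonnegative term that comes from differentiating the second factor, and let $n\to\infty$. We obtain

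$$-\operatorname{div}(\omega A(v)Dv)\leqslant Cv^{p-1}v\quad\text{weakly in }\mathbb R^N,$$

where the matrix is taken to be $I$ outside $\Omega_\varepsilon$. The coefficient $v^{p-1}$ is bounded in $L^q$ in terms of $L$, for $q=\frac{2N}{(N-2)(p-1)}>\frac N2$. So Proposition 6.2(a) gives (13). $\square$

We shall need compactness only for sequences that are already bounded in $X$.

**Lemma 2.3.** *Fix $\varepsilon$. Let $(v_n)$ be bounded in $X$, with $J(v_n)\to c$ and $J'(v_n)\to0$ in $X'$. Then a subsequence converges in $H$ and a.e. to some $v\in X$ with $J(v)=c$ and $J'(v)=0$.*

*Proof.* Along a subsequence, $v_n\to v$ weakly in $H$ and a.e. Put $d_n=v_n-v$ and $\varphi_n=\sinh(\lambda d_n)$, with $\lambda>0$. The $\varphi_n$ are bounded in $X$ and tend to $0$ a.e. Therefore

$$\int\big(|Du|^2+V|u|+\chi_{U_\varepsilon}\big)|\varphi_n|\to0\quad\text{for each }u\in H,$$

and in particular for $u=v$. Also, $\cosh(\lambda d_n)A(v_n)Dv$ converges strongly in $L^2$, while $Dd_n\to0$ weakly. Finally, (9) gives $g(v_n)\leqslant\frac12V|v_n|+C'\chi_{U_\varepsilon}$ with $C'$ independent of $n$. Writing $v_n=v+d_n$, we find

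$$o(1)=J'(v_n)\varphi_n\geqslant\int\Big(\frac{\nu\lambda}2\cosh(\lambda d_n)-C|\sinh(\lambda d_n)|\Big)|Dd_n|^2+\frac12\int Vd_n\sinh(\lambda d_n)+o(1),$$

where $C$ depends only on the bound for $A_s$. For $\lambda$ large, the right side is at least $\|d_n\|^2+o(1)$. Thus $v_n\to v$ in $H$. Dominated convergence now gives $J(v_n)\to J(v)$ and $J'(v_n)\varphi\to J'(v)\varphi$ for every $\varphi\in X$. $\square$

## 3. Energy estimates and concentration of paths

Throughout this section $c_\varepsilon<b\leqslant\bar c+1$. By Lemma 2.1 such $b$ exist for small $\varepsilon$. A *$b$–path* is a path in $\mathscr P_\varepsilon$ with $u_t\geqslant0$ and $J(u_t)<b$ for all $t$. It is *nondecreasing* if $u_t\leqslant u_{t'}$ a.e. whenever $t\leqslant t'$.

**Lemma 3.1.** *There is a nondecreasing $b$–path.*

*Proof.* <u>STEP I</u>. We discretize. Since $J(u^+)\leqslant J(u)$, there is a $b$–path. As $\{J<b\}$ is open, we may take it polygonal. Let $b'<b$ be the maximum of $J$ on it. Let $P$ be the sum of its vertices and $Q$ the sum of the moduli of their gradients. The path lies in

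$$\mathscr K:=\{u\in X:0\leqslant u\leqslant P,\ |Du|\leqslant Q\},$$

a convex set closed under $\vee$ and $\wedge$.

Write $\mathscr L(y,s,\xi)$ for the integrand of $J$. Let $e_\delta(y)$ be the supremum of $|\mathscr L(y,s,\xi)-\mathscr L(y,s',\xi)|$ over $s,s'\in[0,P(y)]$ with $|s-s'|\leqslant\delta$ and over $|\xi|\leqslant Q(y)$. As $\delta\to0$, $e_\delta$ tends to $0$ a.e., and it is dominated by a multiple of $Q^2+VP^2$. So we can fix $\delta>0$ with $\int e_\delta<b-b'$. Since $\mathscr L$ is convex in $\xi$,

$$J((1-t)u+tv)\leqslant(1-t)J(u)+tJ(v)+\int e_\delta\tag{14}$$

for all $t\in[0,1]$ and all $u,v\in\mathscr K$ with $|u-v|\leqslant\delta$.

Choose $n+1$ successive points of the path, including both ends, so that consecutive ones differ by at most $\delta$ in $L^\infty$. Under $\vee$ and $\wedge$ they generate a set $\mathscr F\subset\mathscr K$, which is finite by distributivity.

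<u>STEP II</u>. We rearrange. Call $(v_0,\dots,v_n)\in\mathscr F^{n+1}$ a *chain* if

$$v_0=0,\qquad J(v_n)<-1,\qquad J(v_i)\leqslant b'\ \text{ and }\ v_i\leqslant v_{i-1}+\delta\quad(1\leqslant i\leqslant n).$$

The chosen points form a chain. Among the finitely many chains, take those minimizing $\sum J(v_i)$, and among these take one minimizing $\sum\|v_i\|_{L^2}$.

Suppose that $v_{i-1}\leqslant v_i$ fails for some $i$, necessarily $i\geqslant2$. Replacing $v_i$ by $v_{i-1}\vee v_i$ preserves all the inequalities involving $\delta$. Hence $J(v_{i-1}\vee v_i)\geqslant J(v_i)$, for otherwise we would get a chain of smaller total energy. By (7), $J(v_{i-1}\wedge v_i)\leqslant J(v_{i-1})$.

Replacing $v_{i-1}$ by $v_{i-1}\wedge v_i$ in the original chain also preserves the inequalities involving $\delta$. It therefore gives a chain whose first sum is no larger and whose second sum is strictly smaller, a contradiction.

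Thus $v_{i-1}\leqslant v_i\leqslant v_{i-1}+\delta$ for all $i$. By (14), the polygon through $v_0,\dots,v_n$ is a nondecreasing $b$–path. $\square$

We next examine the energy above the level $\ell$. A *cap* is a function $w=(u-\ell)^+$ with $0\leqslant u\in X$. Its energy is

$$E(w):=\int\tfrac12A(\ell+w)Dw\cdot Dw+V\big(\tfrac12w^2+\ell w\big)-\big(G(\ell+w)-G(\ell)\big).$$

If $u,w\in X$ are nonnegative and $w=0$ on $\{u\leqslant\ell\}$, then $w$ is the cap of $(u\wedge\ell)+w$, and

$$J((u\wedge\ell)+w)=J(u\wedge\ell)+E(w).\tag{15}$$

Put $\kappa=\nu(\mu-2-\gamma)/(8\mu)$, so that $0<\kappa<\nu/8$. By (9),

$$J(u\wedge\ell)\geqslant\kappa\|u\wedge\ell\|^2.\tag{16}$$

**Lemma 3.2.** *There is $\rho_0>0$, independent of $\varepsilon$, such that every cap $w$ satisfies*

$$E(w)\geqslant2\kappa\|w\|^2\quad\text{if }\|w\|\leqslant\rho_0,\tag{17}$$

$$s\frac d{ds}E(sw)\leqslant\mu E(sw)-2\mu\kappa s^2\|w\|^2\quad\text{for }s>0.\tag{18}$$

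*Proof.* By (1) and (10), $g(x,\ell+t)\leqslant\alpha\ell/2+Ct^p$ for $t\geqslant0$. Hence $E(w)\geqslant\frac\nu2\|w\|^2-C\|w\|^{p+1}$, which gives (17).

Since $sw$ is again a cap, it suffices to prove (18) at $s=1$. We claim that, pointwise,

$$\mu\big(G(\ell+w)-G(\ell)\big)\leqslant w\,g(\ell+w)+\tfrac12\mu\alpha\ell w.$$

This follows from (10) unless $y\in U_\varepsilon$ and $\ell+w>k\ell$. In that case $w\geqslant\frac\mu\vartheta(\ell+w)$, and it follows from (2). Moreover $wA_s(\ell+w)\leqslant\gamma A(\ell+w)$ by (4). Therefore

$$\mu E(w)-\frac d{ds}E(sw)\Big|_{s=1}\geqslant\int\frac{\mu-2-\gamma}2\nu|Dw|^2+\frac{\mu-2}2Vw^2+\Big((\mu-1)V-\frac{\mu\alpha}2\Big)\ell w\geqslant2\mu\kappa\|w\|^2.\qquad\square$$

Separate parts of a cap do not interact, so a path needs only one of them.

**Lemma 3.3.** *Let $(u_t)$ be a $b$–path and let $O_1,\dots,O_m$ be disjoint open sets, with $u_t\leqslant\ell$ outside their union for all $t$. Suppose that each $w^i_t:=\chi_{O_i}(u_t-\ell)^+$ is a continuous path in $X$. Then there are an index $j$ and a $b$–path $(v_t)$ with*

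$$v_t\leqslant\ell\ \text{ outside }O_j,\qquad\|v_t\|\leqslant C,\qquad\|v_t\|_\infty\leqslant C\max_{t'}\|u_{t'}\|_\infty.$$

*If $(u_t)$ is nondecreasing, so is $(v_t)$.*

*Proof.* By (15), each $E(w_t^i)$ is continuous in $t$, and

$$J(u_t)=J(u_t\wedge\ell)+\sum_iE(w_t^i).$$

Consider the set of times $t$ at which, for some $i$, we have $w^i_t\neq0$ and $E(w_t^i)\leqslant\kappa\|w_t^i\|^2$. These conditions force $\|w_t^i\|\geqslant\rho_0$ by (17), so the set is closed. It does not contain $0$, and it contains $1$ by (16). Let $\tau>0$ be its least element and $j$ a corresponding index.

For $t<\tau$, and by continuity for $t=\tau$, we have $E(w^i_t)\geqslant\kappa\|w_t^i\|^2$ for all $i$. So on $[0,\tau]$ the functions $v_t:=(u_t\wedge\ell)+w_t^j$ satisfy

$$\kappa\big(\|u_t\wedge\ell\|^2+\|w^j_t\|^2\big)\leqslant J(v_t)\leqslant J(u_t)<b\leqslant\bar c+1.\tag{19}$$

Put $w=w_\tau^j$ and continue the path along $(u_\tau\wedge\ell)+sw$, $s\geqslant1$. At any $s\geqslant1$ with $E(sw)\leqslant E(w)=\kappa\|w\|^2$, inequality (18) gives

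$$\frac d{ds}E(sw)\leqslant-\mu\kappa s\|w\|^2\leqslant-\mu\kappa\rho_0^2.$$

Hence $E(sw)$ never rises above $E(w)$, and this bound holds for all $s\geqslant1$. By (15), $J$ decreases along the continuation and is less than $-1$ at $s=1+(\bar c+2)/(\mu\kappa\rho_0^2)$. Stop there and reparametrize. The stated properties follow from (19) and the construction. $\square$

We can now prove the main estimate.

**Proposition 3.4.** *There are $K,r>0$, independent of $\varepsilon$ and $b$, for which some $b$–path $(u_t)$ and some $z\in\mathbb R^N$ satisfy*

$$\|u_t\|_X\leqslant K,\qquad u_t\leqslant\ell\ \text{ outside }B_r(z),\qquad\text{for all }t.\tag{20}$$

*Proof.* Apply Lemma 3.1, and then Lemma 3.3 with the single set $O_1=\mathbb R^N$. We get a nondecreasing $b$–path $(u_t)$ with $\|u_1\|\leqslant C$.

Let $v$ minimize $J$ on $\{u\in X:0\leqslant u\leqslant u_1\}$. A minimizer exists by the direct method. Indeed, on this set $0\leqslant G(u)\leqslant G(u_1)\in L^1$, and the rest of $J$ is coercive and weakly lower semicontinuous in $H$, since its integrand is nonnegative and convex in $Du$. We have $J(v)\leqslant J(u_1)<-1$, and so $\frac\nu2\|v\|^2\leqslant\int G(u_1)\leqslant C$.

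Monotonicity gives $u_t\vee v\leqslant u_1$, whence $J(u_t\vee v)\geqslant J(v)$. By (7), $J(u_t\wedge v)\leqslant J(u_t)$. Thus $(u_t\wedge v)$ is a $b$–path lying below $v$.

If $\varphi\in X$ and $0\leqslant\varphi\leqslant v$, then $v-s\varphi$ is a competitor for $0\leqslant s\leqslant1$, so $J'(v)\varphi\leqslant0$. By Lemma 2.2, $v(y)\leqslant C_0\|v\|_{L^2(B_1(y))}$ a.e., with a uniform constant $C_0$. In particular $\|v\|_\infty\leqslant C$.

Take a maximal family of disjoint balls $B_1(y_i)$ with $C_0\|v\|_{L^2(B_1(y_i))}\geqslant\ell$. It has at most $C$ members, because $\|v\|_{L^2}\leqslant C$. By maximality, $v\leqslant\ell$ a.e. outside $\bigcup B_2(y_i)$.

Let $O_1,\dots,O_m$ be the connected components of $\bigcup B_3(y_i)$. Each has diameter at most $C$. On functions vanishing outside $\bigcup B_2(y_i)$, multiplication by $\chi_{O_j}$ agrees with multiplication by a fixed element of $C_c^\infty(O_j)$, so it is continuous in $X$. Lemma 3.3, applied to $(u_t\wedge v)$ and these sets, gives (20). $\square$

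It remains to locate the ball.

**Lemma 3.5.** *As $\varepsilon\to0$ we have $d(\varepsilon z,\mathscr M)\to0$, uniformly over all $b\in(c_\varepsilon,c_\varepsilon+\varepsilon]$ and all $b$–paths and points $z$ satisfying (20).*

*Proof.* The ball $B=B_r(z)$ meets $U_\varepsilon$, since otherwise (9) would give $J(u_1)\geqslant0$. So, for small $\varepsilon$, we have $\eta=1$ on $B$ and $\varepsilon B\subset\Lambda$.

On $[0,\ell]$, the matrix $s^2A(x,s)$ is nondecreasing in $s$, by (8) and $M\ell\leqslant1$. So is $V(x)s^2/2-G(x,s)$, by (9). Where $\eta\neq1$ we have $u_t\leqslant\ell$. Hence replacing $u_t$ by $\eta u_t$ does not increase the integrand of $J$, except through the terms containing $D\eta=O(\varepsilon)$. Using (20), and then (5) and $G\leqslant F$, we get

$$J(u_t)+C\varepsilon\geqslant J(\eta u_t)\geqslant(T-W)(\eta u_t)+\frac12\int_B(V-V_0)u_t^2.\tag{21}$$

For small $\varepsilon$ this gives $(T-W)(\eta u_1)<0$, so $W(\eta u_1)>\bar\lambda$ by (11). Since $W(\eta u_0)=0$, there is a $t$ with $W(\eta u_t)=\bar\lambda$. At this $t$, (11) and (21) yield

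$$\frac12\int_B(V-V_0)u_t^2\leqslant c_\varepsilon-\bar c+C\varepsilon.$$

On the other hand, $F(s)\leqslant V_0s^2/2$ on $[0,\ell]$ and $u_t\leqslant K$, so

$$\bar\lambda=W(\eta u_t)\leqslant\int_BF(u_t)\leqslant C\int_Bu_t^2.$$

By Lemma 2.1 it follows that $\inf_{x\in\varepsilon B}V(x)\to V_0$. The ball $\varepsilon B$ has radius $\varepsilon r$ and lies in the compact set $\Lambda$, so the assertion follows from the continuity of $V$. $\square$

## 4. Proof of the main result

<u>STEP I</u>. *Proof of* (a). Fix a small $\varepsilon$. For large $n$, Proposition 3.4 with $b=c_\varepsilon+n^{-2}$ gives a path and a centre $z_n$. By Proposition 6.1 there is $v_n$, at distance at most $2/n$ in $X$ from this path, such that $J(v_n)\to c_\varepsilon$ and $J'(v_n)\to0$.

The $z_n$ are bounded by Lemma 3.5. Along a subsequence $z_n\to z$ and, by Lemma 2.3, $v_n\to v$ in $H$ and a.e. Here $J'(v)=0$ and $J(v)=c_\varepsilon>0$, so $v\neq0$. Since the norm of $X$ controls the uniform norm, we can pass to the limit in (20):

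$$v\geqslant0,\qquad\|v\|_X\leqslant K,\qquad v\leqslant\ell\ \text{ outside }B:=B_r(z).\tag{22}$$

By Lemma 3.5, $d(\varepsilon z,\mathscr M)\to0$ as $\varepsilon\to0$. So there is $\varepsilon_0>0$ such that $\overline B\subset U_\varepsilon$ for $\varepsilon<\varepsilon_0$. Then $g(v)=f(v)$ a.e., and $u_\varepsilon(x):=v(x/\varepsilon)$ is a weak solution in $H_V(\Omega)$ of the equation in $(P_\varepsilon)$. It belongs to $C(\overline\Omega)$ by Proposition 6.2(b).

Test with $e^{-Mv}\varphi$, where $0\leqslant\varphi\in C_c^\infty(\Omega_\varepsilon)$. By (8) and $f\geqslant0$,

$$\int e^{-Mv}\big(A(v)Dv\cdot D\varphi+Vv\varphi\big)\geqslant0.$$

Hence $v>0$ in $\Omega_\varepsilon$ by Proposition 6.2(c).

<u>STEP II</u>. *Proof of* (b). Suppose that $v\leqslant\sigma$. Then $g(v)\leqslant Vv$ everywhere: in $B$ because $V\geqslant V_0$ there, and outside $B$ by (9). Taking $\varphi=v$ in (12) gives $Dv=0$, so $v=0$, which is false.

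Thus $\sup v>\sigma\geqslant\ell$, and by (22) the supremum is attained at some $y_\varepsilon\in\overline B$. Assertion (b) holds with $x_\varepsilon=\varepsilon y_\varepsilon\in\Lambda$ and $\sigma'=K+1$.

<u>STEP III</u>. *Proof of* (6) *and* (c). For $\beta>0$ and $n\geqslant1$ let $\psi(y)=\min\{e^{\beta d(y,B)},n\}-1$. Then $\psi=0$ on $B$ and $|D\psi|\leqslant\beta(\psi+1)$. Take $\varphi=\psi^2v$ in (12). By (9) and (22),

$$\nu\int\psi^2|Dv|^2+\frac\alpha2\int\psi^2v^2\leqslant C\int\psi\,v\,|Dv|\,|D\psi|.$$

Young's inequality gives $\int\psi^2v^2\leqslant C\beta^2\int(\psi^2+1)v^2$, with $C$ independent of $\beta$ and $n$. Fix $\beta$ with $C\beta^2\leqslant\frac12$ and let $n\to\infty$. We obtain

$$\int e^{2\beta d(y,B)}v^2\leqslant C.$$

By (13), $v(y)\leqslant Ce^{-\beta|y-y_\varepsilon|}$. This is (6), and (c) follows.

<u>STEP IV</u>. *Proof of* (d). Let $\varepsilon\leqslant1$ and $2\leqslant q<\infty$. Changing variables and using (22),

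$$\|u_\varepsilon\|^2_{H_V(\Omega)}\leqslant K^2\varepsilon^{N-2},\qquad\|u_\varepsilon\|_{L^q(\Omega)}^q\leqslant\alpha^{-1}K^q\varepsilon^N.$$

Both bounds tend to zero, and Theorem 1.1 is proved. $\square$

## 5. Two related questions

**Problem 5.1.** The inequality $sA_s\leqslant\gamma A$ is used only in Lemma 3.2. The same is true of (2), apart from its consequences $f\geqslant0$ and $S<\infty$. Can the method be adapted to the Berestycki–Lions conditions, which suffice for $A=I$ by [BJ]?

**Problem 5.2.** Does Lemma 3.1 have an analogue for families with several parameters? Such a result might give the multi–peak solutions of [GS] without the uniqueness assumption made there.

## 6. Appendix: recalls of classical results

The first result is a special case of the general minimax principle [Wi, Theorem 2.8].

**Proposition 6.1.** *Let $X$ be a Banach space and $J\in C^1(X)$ with $J(0)=0$. Let $c$ be the infimum of $\max J$ over the continuous paths from $0$ to $\{J<-1\}$, and assume $0<c<\infty$. Let $0<\delta<\sqrt{c/2}$, and take such a path with $\max J\leqslant c+\delta^2$. Then there is $v\in X$, at distance at most $2\delta$ from the path, with*

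$$|J(v)-c|\leqslant2\delta^2,\qquad\|J'(v)\|_{X'}\leqslant8\delta.$$

The second collects three facts of De Giorgi–Nash–Moser theory. They are found in [HL, Theorem 4.1], [LU, Chapter 4, §1] and [GT, Theorem 8.19], respectively.

**Proposition 6.2.** *Let $\mathsf A$ be a measurable symmetric matrix field with $\lambda I\leqslant\mathsf A\leqslant\lambda^{-1}I$ for some $\lambda>0$. Equations and inequalities are meant weakly.*

(a) *Let $0\leqslant v\in H^1(B_1)$ satisfy $-\operatorname{div}(\mathsf ADv)\leqslant cv$, where $\|c\|_{L^q(B_1)}\leqslant L$ and $q>N/2$. Then*
$$\|v\|_{L^\infty(B_{1/2})}\leqslant C(N,\lambda,q,L)\|v\|_{L^2(B_1)}.$$

(b) *Let $\Omega$ be a smooth domain and let $v\in H_0^1(\Omega)\cap L^\infty(\Omega)$ satisfy $-\operatorname{div}(\mathsf ADv)=c\,(1+|Dv|^2)$, where $c$ is bounded on bounded sets. Then $v\in C(\overline\Omega)$.*

(c) *Let $v\geqslant0$ be a continuous $H^1_{\rm loc}$ function on a domain, satisfying $-\operatorname{div}(\mathsf ADv)+cv\geqslant0$ with $c\geqslant0$ locally bounded. Then either $v>0$ everywhere or $v\equiv0$.*
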